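\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Nb}{\overline{\mathrm{N}}}
\newcommand{\Bb}{\overline{\mathrm{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\p}{\mathrm{p}}

\newtheorem{theorem}{Theorem}
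\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Toda atlas from the contraction to the sink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Torres and Tomei proved that the manifold of full flags of a non-compact real semisimple Lie algebra has an atlas of dense Euclidean charts in which the Toda flow and all Hessenberg-type submanifolds are linear. We give a short proof which needs neither the $\mathrm{LU}$ factorization nor the Bruhat decomposition. Every chart is a copy of the one centered at the sink, and there the flow itself shows that the chart is globally defined and dense. The Morse--Smale property follows from the same formulas.
\end{abstract}
\maketitle

\section{Introduction}

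In the variables of Flaschka \cite{F}, the motion of Toda's finite chain of particles \cite{T} is governed by the Lax equation
\begin{equation}\label{eq:Toda}
X'=\cT(X)=[X,\pi_\fk X].
\end{equation}
Here $X$ is a Jacobi matrix and $\pi_\fk$ projects onto the antisymmetric matrices along the upper triangular ones.

The same equation makes sense on a non-compact real semisimple Lie algebra with an Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$ \cite{MP}. The role of the symmetric matrices with a given simple spectrum is then played by the manifold of real full flags $\cO$, the orbit of a regular element $H\in\fa$ under the compact group with Lie algebra $\fk$. Isospectral manifolds of tridiagonal or staircase matrices become the Hessenberg-type submanifolds $\cO\cap V_\p$, whose definition is recalled in Section \ref{sec:Hessenberg}.

Our aim is a simple proof of the following theorem of Mart\'inez Torres and Tomei \cite[Theorem 1]{MT}. We write $\nb$ for the sum of the negative root spaces.

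\begin{theorem}\label{thm:atlas}
For every non-compact real semisimple Lie algebra $\fg$, the manifold $\cO$ has an atlas $(\cU_\Lambda,\varphi_\Lambda)$, with one chart for each point $\Lambda=w\cdot H$, $w$ in the Weyl group, such that:
\begin{enumerate}[(i)]
\item $\cU_\Lambda$ is open and dense in $\cO$, and $\varphi_\Lambda$ maps it diffeomorphically onto the whole vector space $\nb$;
\item $\varphi_\Lambda$ takes $\cT$ to the linear vector field $Y'=[\Lambda,Y]$ on $\nb$, so $\cT$ is complete on $\cU_\Lambda$;
\item for every Hessenberg-type subspace $V_\p$, the chart $\varphi_\Lambda$ maps $\cU_\Lambda\cap V_\p$ onto the vector subspace $\nb\cap V_\p$, and takes the restriction of $\cT$ to a linear vector field on this subspace.
\end{enumerate}
\end{theorem}

Coordinates of this kind descend from Moser's solution of \eqref{eq:Toda} by spectral data \cite{Mo}. Leite, Saldanha and Tomei \cite{LST} found linearizing charts for tridiagonal matrices which contain the equilibria, and Theorem \ref{thm:atlas} generalizes their result. Later work treats non-symmetric phase spaces \cite{LSMT,MT2} and symmetric matrices with repeated eigenvalues \cite{MT3,M}. It is clear from these papers that the linearization is a quick consequence of the solution of \eqref{eq:Toda} by factorization \cite{RS,Sy}. The substantial part is to show that the maps involved are global charts with dense domains. For matrices this is done with the $\mathrm{LU}$ factorization and principal minors. For general $\fg$ it is done with a Lie theoretic version of that factorization and with the Bruhat decomposition.

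We show that this part can be left to the flow. All the parametrizations are obtained from the one centered at the sink by composing with diffeomorphisms of $\cO$. The parametrization at the sink intertwines a contraction with the Toda flow, so it is an open embedding as soon as its differential at \emph{one point} is invertible. Its image is dense because any trajectory which avoids it lies in a proper vector subspace of another chart. The only Lie theory required is the Iwasawa decomposition and the action of the Weyl group on chambers. Remark \ref{rem:comparison} lists the steps which are taken from earlier work.

The method also gives a brief proof of the main application in \cite{MT}, which for matrices goes back to Shub and Vasquez \cite{SV} (see also \cite{CSST}).

\begin{theorem}\label{thm:MS}
The Bruhat cells of $\cO$ are the unstable manifolds of $\cT$, the opposite Bruhat cells are its stable manifolds, and $\cT$ is Morse--Smale on $\cO$.
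\end{theorem}

Section \ref{sec:Iwasawa} fixes notation and derives the classical formula for the trajectories. The charts are built in Section \ref{sec:charts}. In Section \ref{sec:flow} we show that they linearize the flow, cover $\cO$ and have dense domains. Section \ref{sec:Hessenberg} deals with Hessenberg-type submanifolds and concludes the proof of Theorem \ref{thm:atlas}. Theorem \ref{thm:MS} is proved in Section \ref{sec:Bruhat}.

\section{The Iwasawa projection and the Toda trajectories}\label{sec:Iwasawa}

The following notation is used throughout.
\begin{itemize}
\item $\fg$ is a non-compact real semisimple Lie algebra with Killing form $\langle\cdot,\cdot\rangle$, Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$. It carries the Euclidean norm $|X|^2=-\langle X,\theta X\rangle$.
\item $\fa\subset\fp$ is maximal abelian, $\fm$ is its centralizer in $\fk$, and $\Sigma^+$ is a system of positive restricted roots. The root spaces $\fg_\alpha$ are mutually orthogonal for the Euclidean structure, and
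\[
\fg=\nb\oplus\fm\oplus\fu,\qquad \fu=\fa\oplus\fn,\qquad \fn=\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha,\qquad \nb=\theta\fn=\bigoplus_{\alpha\in\Sigma^+}\fg_{-\alpha}.
\]
\item $\G$ is the adjoint group, acting on $\fg$ by $X\mapsto g\cdot X$. Its connected subgroups with Lie algebras $\fk,\fa,\fn,\nb,\fu$ are $\K,\A,\N,\Nb,\U$. The centralizer and the normalizer of $\fa$ in $\K$ are $\M$ and $\M'$, and $\W=\M'/\M$ is the Weyl group.
\item $H\in\fa$ satisfies $\alpha(H)>0$ for all $\alpha\in\Sigma^+$, and $\cO=\K\cdot H\subset\fp$.
\end{itemize}

We quote two groups of textbook facts \cite[Chapters VI and VII]{K}.
\begin{enumerate}
\item[(I)] \emph{Iwasawa decomposition.} We have $\fg=\fk\oplus\fu$, the group $\K$ is compact, and both the product map $\U\times\K\to\G$ and $\exp:\nb\to\Nb$ are diffeomorphisms.
\item[(W)] \emph{Weyl group.} The finite group $\W$ permutes the Weyl chambers simply transitively, $\cO\cap\fa=\W\cdot H$, and the stabilizer in $\K$ of each point of $\cO\cap\fa$ is $\M$.
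\end{enumerate}
Thus no root vanishes at a point of $\cO\cap\fa$, and $H$ is the only such point at which all roots in $\Sigma^+$ are positive. Also, $\dim\cO=\dim\fk-\dim\fm=\dim\nb$.

Let $\pi_\fk$ be the projection onto $\fk$ along $\fu$, and define $\kappa:\G\to\K$ by $g\in\U\kappa(g)$. Then $\kappa(ugk)=\kappa(g)k$ for $u\in\U$ and $k\in\K$, and the differential of $\kappa$ at the identity is $\pi_\fk$. If $Y\in\nb$, then $Y+\theta Y\in\fk$ and $\theta Y\in\fu$, so
\begin{equation}\label{eq:pik}
\pi_\fk Y=Y+\theta Y,\qquad Y\in\nb.
\end{equation}

The vector field $\cT$ is tangent to the compact orbit $\cO$, and we denote its flow there by $\Phi_t$. The next lemma is a form of the solution by factorization \cite{RS,Sy}; compare \cite[Proposition 1]{MT3}.

\begin{lemma}\label{lem:Symes}
For $\Lambda\in\cO\cap\fa$, $g\in\G$ and $t\in\R$,
\[
\Phi_t(\kappa(g)\cdot\Lambda)=\kappa(ge^{-t\Lambda})\cdot\Lambda=\kappa(e^{t\Lambda}ge^{-t\Lambda})\cdot\Lambda.
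\]
\end{lemma}

\begin{proof}
Write $ge^{-t\Lambda}=u(t)k(t)$ with $u(t)\in\U$, $k(t)\in\K$, and put $X(t)=k(t)\cdot\Lambda$. Differentiating in the matrix group $\G$ gives $-uk\Lambda=u'k+uk'$, that is,
\[
-X=u^{-1}u'+k'k^{-1},\qquad u^{-1}u'\in\fu,\quad k'k^{-1}\in\fk.
\]
Hence $k'k^{-1}=-\pi_\fk X$ and $X'=[k'k^{-1},X]=\cT(X)$. This is the first equality. The second one holds because $e^{t\Lambda}\in\U$.
\end{proof}

\section{Charts for the manifold of full flags from a contraction}\label{sec:charts}

For $\Lambda\in\cO\cap\fa$, an element of $\Nb$ can act on $\Lambda$ either directly or through its compact factor:
\[
\rho_\Lambda:\Nb\to\Lambda+\nb,\quad n\mapsto n\cdot\Lambda,\qquad\qquad
\psi_\Lambda:\Nb\to\cO,\quad n\mapsto\kappa(n)\cdot\Lambda.
\]
The chart will compare these two maps. We handle both with the familiar device by which a local conjugacy at an attracting fixed point is spread over its basin (see for instance \cite{St}).

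\begin{lemma}\label{lem:contraction}
Let $f:P\to Q$ be a smooth map of manifolds, and let $\sigma$, $\tau$ be diffeomorphisms of $P$, $Q$ with $f\circ\sigma=\tau\circ f$. Suppose that $\sigma^j(p)\to p_0$ as $j\to\infty$ for every $p\in P$, and that $df_{p_0}$ is invertible. Then $f$ is a diffeomorphism onto an open subset of $Q$, and this subset contains every $q$ such that $\tau^j(q)\to f(p_0)$.
\end{lemma}

\begin{proof}
The map $f$ is an open embedding on some open neighborhood $D$ of $p_0$. Since $f=\tau^{-j}\circ f\circ\sigma^j$, it is an open embedding on each $\sigma^{-j}(D)$. Any two points of $P$ lie in $\sigma^{-j}(D)$ for $j$ large, so $f$ is an injective local diffeomorphism. If $\tau^j(q)\to f(p_0)$, then $\tau^j(q)\in f(D)$ for some $j$, and so $q\in f(\sigma^{-j}(D))$.
\end{proof}

\begin{proposition}\label{pro:charts}
The map $\rho_\Lambda$ is a diffeomorphism onto $\Lambda+\nb$, and $\psi_\Lambda$ is a diffeomorphism onto an open subset of $\cO$.
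\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:contraction} with $P=\Nb$ and $\sigma(n)=e^Hne^{-H}$. The eigenvalues of $\mathrm{ad}\,H$ on $\nb$ are negative. So for every $Y\in\nb$ we have $e^{jH}\cdot Y\to0$, and $\sigma^j(\exp Y)=\exp(e^{jH}\cdot Y)$ tends to the identity.

For $\rho_\Lambda$, let $\tau$ be the action of $e^H$ on $\Lambda+\nb$. It fixes $\Lambda$, so $\rho_\Lambda\circ\sigma=\tau\circ\rho_\Lambda$, and all its forward orbits converge to $\Lambda$. The differential of $\rho_\Lambda$ at the identity is $Y\mapsto[Y,\Lambda]$, which is invertible because no root vanishes at $\Lambda$. The first assertion follows.

For $\psi_H$, let $\tau=\Phi_1$. Lemma \ref{lem:Symes} says that $\psi_H\circ\sigma=\tau\circ\psi_H$. By \eqref{eq:pik}, the differential of $\psi_H$ at the identity is $Y\mapsto[Y+\theta Y,H]$. It is injective, because its component in $\nb$ is $[Y,H]$, and hence invertible, because $\dim\cO=\dim\nb$. This proves the second assertion for $\Lambda=H$.

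Finally, $H$ and $\Lambda$ have the same stabilizer in $\K$. Therefore $R_\Lambda(k\cdot H)=k\cdot\Lambda$ defines a diffeomorphism $R_\Lambda$ of $\cO$, and the general case follows from
\begin{equation}\label{eq:copy}
\psi_\Lambda=R_\Lambda\circ\psi_H.
\end{equation}
\end{proof}

\begin{definition}\label{def:atlas}
The chart at $\Lambda\in\cO\cap\fa$ has domain $\cU_\Lambda=\psi_\Lambda(\Nb)$ and is given by
\[
\varphi_\Lambda:\cU_\Lambda\to\nb,\qquad \kappa(n)\cdot\Lambda\mapsto n\cdot\Lambda-\Lambda,\qquad n\in\Nb.
\]
\end{definition}

By Proposition \ref{pro:charts}, $\cU_\Lambda$ is an open neighborhood of $\Lambda$ and $\varphi_\Lambda$ is a diffeomorphism onto $\nb$, with $\varphi_\Lambda(\Lambda)=0$.

\begin{example}
Let $\fg=\fsl(2,\R)$, $\Lambda=\mathrm{diag}(\lambda,-\lambda)$ and $n=\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$. Then
\[
\rho_\Lambda(n)=\begin{pmatrix}\lambda&0\\ 2\lambda s&-\lambda\end{pmatrix},\qquad
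\psi_\Lambda(n)=\frac{\lambda}{1+s^2}\begin{pmatrix}1-s^2&2s\\ 2s&s^2-1\end{pmatrix}.
\]
So $\varphi_\Lambda$ is a stereographic projection of the circle $\cO$ from $-\Lambda$, and \eqref{eq:Toda} becomes $s'=-2\lambda s$.
\end{example}

\section{The Toda flow in the charts, covering and density}\label{sec:flow}

We first compute the flow in the charts, and then use it to see how the domains sit in $\cO$.

\begin{proposition}\label{pro:linear}
Each $\cU_\Lambda$ is invariant under the Toda flow, and
\begin{equation}\label{eq:linear}
\varphi_\Lambda(\Phi_t(X))=e^{t\Lambda}\cdot\varphi_\Lambda(X),\qquad X\in\cU_\Lambda,\ t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=\psi_\Lambda(n)$. By Lemma \ref{lem:Symes}, $\Phi_t(X)=\psi_\Lambda(e^{t\Lambda}ne^{-t\Lambda})$. This point lies in $\cU_\Lambda$, and its coordinate is $e^{t\Lambda}ne^{-t\Lambda}\cdot\Lambda-\Lambda=e^{t\Lambda}\cdot(n\cdot\Lambda-\Lambda)$.
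\end{proof}

The next proof uses the classical Lyapunov function $\langle H,X\rangle$ \cite{To,MP}. For matrices, it was used in \cite{MT3} to show that the charts cover.

\begin{proposition}\label{pro:cover}
The sets $\cU_\Lambda$, $\Lambda\in\cO\cap\fa$, cover $\cO$, and each of them is dense.
\end{proposition}

\begin{proof}
Let $X(t)$ be a trajectory in $\cO$. Since it lies in $\fp$, we can write $X=Z+Y-\theta Y$, with $Z\in\fa$ and $Y=\sum_{\alpha\in\Sigma^+}Y_{-\alpha}\in\nb$. Then $[H,X]=[H,Y]+\theta[H,Y]$, and $\pi_\fk X=Y+\theta Y$ by \eqref{eq:pik}. The invariance of the Killing form gives
\begin{equation}\label{eq:Lyapunov}
\frac{d}{dt}\langle H,X\rangle=\langle[H,X],\pi_\fk X\rangle=2\langle[H,Y],\theta Y\rangle=2\sum_{\alpha\in\Sigma^+}\alpha(H)\,|Y_{-\alpha}|^2.
\end{equation}
As $\langle H,X\rangle$ is bounded, $Y(t_j)\to0$ along some sequence $t_j\to+\infty$. By compactness we may assume that $X(t_j)$ converges, necessarily to a point $\Lambda\in\cO\cap\fa$. The set $\cU_\Lambda$ is an invariant neighborhood of $\Lambda$, so it contains $X(0)$. Hence the domains cover $\cO$.

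Moreover, $e^{t_j\Lambda}\cdot\varphi_\Lambda(X(0))\to0$ by \eqref{eq:linear}. Since $e^{t\Lambda}$ multiplies $\fg_{-\alpha}$ by $e^{-t\alpha(\Lambda)}$, this forces
\[
\varphi_\Lambda(X(0))\in\fs_\Lambda:=\bigoplus_{\alpha\in\Sigma^+,\ \alpha(\Lambda)>0}\fg_{-\alpha}.
\]
If $\Lambda\neq H$, then $\fs_\Lambda$ is a proper subspace of $\nb$. So the complement of $\cU_H$ is contained in the union of the finitely many submanifolds $\varphi_\Lambda^{-1}(\fs_\Lambda)$, $\Lambda\neq H$, all of positive codimension. Therefore $\cU_H$ is dense, and by \eqref{eq:copy} so is every $\cU_\Lambda=R_\Lambda(\cU_H)$.
\end{proof}

\section{Hessenberg-type submanifolds}\label{sec:Hessenberg}

A \emph{profile} \cite{MP,MT} is a set $\p$ of negative roots with the following property: if $\alpha\in\p$, and $\beta$ is a negative root such that $\beta-\alpha$ is a sum of positive roots, then $\beta\in\p$. Its \emph{Hessenberg-type subspace} is
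\[
V_\p=\fm\oplus\fu\oplus\bigoplus_{\alpha\in\p}\fg_\alpha .
\]
All we need is that $\fa\subset V_\p$ and $\U\cdot V_\p=V_\p$. The latter holds because $\U$ is connected and the profile condition gives $[\fu,V_\p]\subset V_\p$.

\begin{proof}[Proof of Theorem \ref{thm:atlas}]
By (W), the charts of Definition \ref{def:atlas} are indexed by $\W$. Propositions \ref{pro:charts} and \ref{pro:cover} show that they form an atlas satisfying (i). Proposition \ref{pro:linear} gives (ii).

For (iii), let $X=\kappa(n)\cdot\Lambda\in\cU_\Lambda$ and write $n=u\kappa(n)$ with $u\in\U$. Then
\[
\varphi_\Lambda(X)=u\cdot X-\Lambda .
\]
Since $u\cdot V_\p=V_\p$ and $\Lambda\in V_\p$, we have $X\in V_\p$ if and only if $\varphi_\Lambda(X)\in V_\p$. As $\varphi_\Lambda$ is onto $\nb$, it follows that $\varphi_\Lambda(\cU_\Lambda\cap V_\p)=\nb\cap V_\p$. In particular $\cO\cap V_\p$ is a submanifold of $\cO$. The subspace $\nb\cap V_\p$ is stable under $\mathrm{ad}\,\Lambda$. So $\cT$ is tangent to $\cO\cap V_\p$, and its restriction corresponds to $Y'=[\Lambda,Y]$ on all of $\nb\cap V_\p$.
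\end{proof}

\begin{remark}[Relation with earlier proofs]\label{rem:comparison}
An element $k\in\K$ lies in $\U n$, with $n\in\Nb$, exactly when $k=\kappa(n)$. Hence our charts are those of \cite[Section 3]{MT}, translated by $-\Lambda$.

Several steps above are known. The matrix versions of $\psi_\Lambda$, of its equivariance, and of the covering argument are in \cite{MT3}. The use of $\U$-invariance in (iii) is that of \cite{MT}. The statement about $\rho_\Lambda$ is classical. Deriving Bruhat-type statements from a flow is an idea found in \cite{DKV,Se}, where the flow is the left action of a one-parameter subgroup of $\A$ on the flag manifold.

The simplification consists in the reduction \eqref{eq:copy} to the sink, followed by Lemma \ref{lem:contraction} and the codimension count in Proposition \ref{pro:cover}. It replaces the following arguments.
\begin{itemize}
\item In \cite{MT} the charts rest on a study of the cell $\K\cap\U\Nb$ through the two Iwasawa rulings of the adjoint orbit. Covering and density are drawn from the Bruhat decomposition. That cell and the Bruhat cover are used again in \cite{MT2}.
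\item The shortest earlier argument we know of is the sketch of (i) and (ii) for $\fsl(n,\R)$ in \cite[Section 2]{MT3}. It quotes \cite[Corollary 1]{MT} for the parametrization of the cell, and then uses the factorization of orthogonal matrices with nonzero principal minors to get injectivity and density.
\end{itemize}
Here the factorization results come out as consequences. The injectivity of $\psi_H$ gives the uniqueness of the $\U\Nb$ factorization. The big cell $\U\Nb\M$ is open and dense in $\G$, because it is the preimage of $\cU_H$ under the submersion $g\mapsto\kappa(g)\cdot H$.
\end{remark}

\section{Bruhat cells and the Morse--Smale property}\label{sec:Bruhat}

Let $\B=\M\A\N$ and $\Bb=\M\A\Nb$, and identify $\cO$ with $\G/\B$ by $k\cdot H\mapsto k\B$. For $w\in\M'$, the Bruhat cell $\cB_w$ and the opposite Bruhat cell $\overline{\cB}_w$ are the orbits of $w\B$ under $\B$ and $\Bb$. Their preimages under the submersion $\K\to\cO$, $k\mapsto k\cdot H$, are
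\begin{equation}\label{eq:cells}
\K\cap\B w\B=\kappa(w\B),\qquad \K\cap\Bb w\B=\K\cap\B w\Bb=\kappa(w\Bb).
\end{equation}
Here we used that $\B w=\U w\M$, and that the Cartan involution of $\G$ fixes $\K$ pointwise and exchanges $\B$ with $\Bb$.

\begin{proof}[Proof of Theorem \ref{thm:MS}]
Put $\Lambda=w\cdot H$, and let $b=man$ with $m\in\M$, $a\in\A$, $n\in\Nb$. By Lemma \ref{lem:Symes}, and since $w\A=\A w$,
\[
\Phi_t(\kappa(wb)\cdot H)=\kappa(wma\,e^{tH}ne^{-tH})\cdot H\longrightarrow\kappa(wma)\cdot H=\Lambda\qquad(t\to+\infty).
\]
So $\overline{\cB}_w$ is contained in the stable manifold of $\Lambda$. Conversely, suppose that $\Phi_t(X)\to\Lambda$ as $t\to+\infty$. Then $X\in\cU_\Lambda$, say $X=\psi_\Lambda(n)=\kappa(nw)\cdot H$, and $e^{t\Lambda}ne^{-t\Lambda}$ tends to the identity. Thus $\log n$ lies in the sum of the negative eigenspaces of $\mathrm{ad}\,\Lambda$, which is $w\cdot\nb$. Hence $nw\in w\Nb$ and $X\in\overline{\cB}_w$. The same argument with $t\to-\infty$, and with $w\B$, $w\N$ in place of $w\Bb$, $w\Nb$, shows that $\cB_w$ is the unstable manifold of $\Lambda$.

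By \eqref{eq:Lyapunov}, the function $\langle H,X\rangle$ increases strictly along trajectories outside the finite set $\cO\cap\fa$. By \eqref{eq:linear}, this set consists of hyperbolic zeros. It remains to check transversality. The formula $(k,g)\mapsto\kappa(kg)$ defines a transitive right action of $\G$ on $\K\cong\U\backslash\G$, and the sets \eqref{eq:cells} are orbits of $\B$ and of $\Bb$ for this action. The Lie algebras of these two groups span $\fg$, so every $\B$-orbit is transverse to every $\Bb$-orbit. Projecting to $\cO$, every $\cB_w$ is transverse to every $\overline{\cB}_{w'}$.
\end{proof}

\end{document}
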